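# V-states for completely monotone kernels from one power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hmidi, Xue and Xue proved that rotating patches of every symmetry bifurcate from the disc for active scalar equations with kernel $K_0(|x-y|)$, when $-K_0'$ is completely monotone and $K_0$ satisfies a weighted integrability condition. We give a short proof based on one fact: the nonconstant Taylor coefficients of $q\mapsto K_0(t\sqrt{1-q})$ are positive. This yields both the monotonicity of the spectrum and the smoothness of the nonlinear functional. The proof needs only local integrability of $K_0$, and it produces analytic branches of analytic patches. We also recover their theorem on perturbed kernels, under weaker hypotheses.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$ and let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $\mathbf D$ be the plane or the unit disc $\mathbb D$, and consider

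$$
\partial_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad
\psi(x)=\int_{\mathbf D}K(x,y)\,\omega(y)\,dy,\qquad \nabla^\perp=(\partial_2,-\partial_1).
$$

A bounded domain $D$ is a *V-state* with angular velocity $\Omega$ if $\omega=\mathbf 1_{e^{i\Omega t}D}$ is a solution. Fix $b>0$, with $b<1$ if $\mathbf D=\mathbb D$. We look for V-states of the form

$$
D_r=\{\rho e^{i\theta}:0\le\rho<\sqrt{b^2+2r(\theta)}\}.
$$

Call $r$ *$m$-symmetric* if it is real, even, $2\pi/m$-periodic and of mean zero. Then $D_r$ is $m$-fold symmetric and has area $\pi b^2$.

We make two assumptions on $K_0:(0,\infty)\to\mathbb R$.

**(H1)** $-K_0'$ is nonzero and completely monotone. That is, $-K_0'(t)=\int_{[0,\infty)}e^{-tx}\,d\mu(x)$ for a nonnegative measure $\mu\neq0$.

**(H2)** $\int_0^1|K_0(t)|\,dt<\infty$.

For $n\ge1$, put

$$
\lambda_n=\int_{\mathbb T}K_0\big(2b|\sin\tfrac\eta2|\big)\cos n\eta\,d\eta .
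$$

**Theorem 1.** *Let $K(x,y)=K_0(|x-y|)$, assume (H1) and (H2), and let $m\ge1$. There is a curve $(\Omega(s),r(s))$, $|s|<s_0$, such that $r(s)$ is $m$-symmetric, $D_{r(s)}$ is a V-state with angular velocity $\Omega(s)$, and*

$$
\Omega(0)=\lambda_1-\lambda_m,\qquad r(s)=s\cos m\theta+o(s).
$$

*Moreover:*

*(a) $\Omega(s)$ and $r(s)(\theta)$ are real analytic in $(s,\theta)$.*

*(b) The curve contains every pair $(\Omega,r)$ sufficiently close to $(\Omega(0),0)$ in $\mathbb R\times C^1(\mathbb T)$ for which $r\ne0$ is $m$-symmetric and $D_r$ is a V-state with angular velocity $\Omega$.*

**Theorem 2.** *Let $K(x,y)=K_0(|x-y|)+K_1(x,y)$ and assume (H1) and (H2). Suppose that $K_1\in C^p(\mathbf D\times\mathbf D)$ for an integer $p\ge2$, and that*

$$
K_1(e^{i\theta}x,e^{i\theta}y)=K_1(\bar x,\bar y)=K_1(x,y)\qquad\text{for all }\theta,x,y.
$$

*Then for all sufficiently large $m$ the conclusions of Theorem 1 hold, with (a) replaced by continuity of the curve in $\mathbb R\times C^{p-1}(\mathbb T)$, and with*

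$$
\Omega(0)=\lambda_1-\lambda_m-\frac1b\int_{b\mathbb D}\partial_{x_1}K_1(b,y)\,dy-\int_{\mathbb T}K_1(b,be^{i\eta})\cos m\eta\,d\eta .
$$

### Previous results

For the Euler equation these branches are due to Burbea [2] and Hmidi–Mateu–Verdera [11]. Hassainia–Hmidi [9] treated the generalized SQG kernels $t^{-\beta}$ with $0<\beta<1$, and Dritschel–Hmidi–Renault [7] treated the quasi-geostrophic shallow-water kernel. Castro–Córdoba–Gómez-Serrano [3] treated the nonintegrable range $1\le\beta<2$, which is not considered here. They also proved analyticity of the boundary for Euler and generalized SQG [4]. García [8] gives a streamlined account of the Euler case in Hölder spaces.

The general result is due to Hmidi, Xue and Xue [12]. Their main theorem, [12, Theorem 1.1], is the existence statement of Theorem 1 under (H1) and the stronger condition

$$
\int_0^1|K_0(t)|\,t^{-\alpha+\alpha^2}dt<\infty\quad\text{for some }\alpha\in(0,1).\tag{1}
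$$

Their proof gives a continuous, locally unique curve in $C^{2-\alpha}$. These properties follow from (a) and (b). Their Theorem 1.2 concerns perturbed kernels, assuming (1), $p\ge4$ and $K_1(x,y)=K_1(y,x)$, and is contained in Theorem 2. Hmidi's 2026 monograph [10, Chapter 7] presents the theory with the same spectral argument as [12].

### What is new

We keep the parametrization of [12] and the use of the Crandall–Rabinowitz theorem. The three substantial steps in checking its hypotheses are replaced as follows.

| Step | In [12] | Here |
|---|---|---|
| Monotone spectrum | Factorization through a universal function, an ODE derived from Anger and Weber functions, and a comparison principle (§§2.3, 3.1, 3.2) | $\binom{2j}{j+n}$ decreases in $n$ |
| Smooth functional | Hölder estimates for singular kernels, their derivatives and their differences (§§4.1, 6.1, 6.2) | The Weierstrass M-test |
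| Range of codimension one | A Mikhlin-type multiplier theorem (§4.2) | Convolution with an $L^1$ function is compact |

The first two replacements come from the same series. The removal of the weight in (1), and the conclusions (a) and (b), require no further estimates.

The individual devices have precedents. Positive expansions in powers of a cosine go back to Schoenberg [15], and the functions $\cos^{2j}(\eta/2)$ are the de la Vallée Poussin kernels [13]. Expanding a contour integral in difference quotients and estimating it in Wiener-type norms is familiar from the Muskat problem [5]. Obtaining the Fredholm property from compactness is standard.

### Tools

We use three general results. The first is the Fredholm alternative. The second is Weierstrass's theorem: a uniformly convergent series of holomorphic maps between complex Banach spaces is holomorphic and can be differentiated termwise [14, Appendix A]. The third is the following.

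**Crandall–Rabinowitz theorem** ([6]; for analyticity, [1, Chapter 8]). *Let $X,Y$ be real Banach spaces. Let $F$ map a neighbourhood of $(\Omega_*,0)\in\mathbb R\times X$ to $Y$, with $F(\Omega,0)=0$ and with $\partial_\Omega F$, $\partial_rF$, $\partial_\Omega\partial_rF$ continuous. Suppose that $L=\partial_rF(\Omega_*,0)$ has a one-dimensional kernel $\mathbb Re$ and a range of codimension one, and that $\partial_\Omega\partial_rF(\Omega_*,0)e\notin\operatorname{Ran}L$. Let $Z$ be a closed complement of $\mathbb Re$.*

*Then near $(\Omega_*,0)$ the zeros of $F$ consist of the line $r=0$ and a curve $(\Omega(s),se+sg(s))$. Here $\Omega$ and $g$ are continuous, $g(s)\in Z$, $\Omega(0)=\Omega_*$ and $g(0)=0$. If $F$ is real analytic, so are $\Omega$ and $g$.*

## 2. Proof of Theorem 1

Replacing $K(x,y)$ by $K(bx,by)$ and $r$ by $r/b^2$ preserves the hypotheses and the angular velocities. So we take $b=1$ from now on. Write

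$$
d=d(\eta)=2|\sin\tfrac\eta2|,\qquad k(\eta)=K_0(d(\eta)),\qquad f_\eta(\theta)=f(\theta+\eta).
$$

By (H2), $k\in L^1(\mathbb T)$. Since $K_0$ is decreasing, (H2) also gives

$$
\lim_{t\to0}tK_0(t)=0,\qquad \int_0^1t|K_0'(t)|\,dt=\int_0^1\big(K_0(t)-K_0(1)\big)\,dt<\infty.\tag{2}
$$

### 2.1. The series

By the binomial theorem, $1-\sqrt{1-q}=\sum_{j\ge1}\gamma_jq^j$ for $|q|<1$, with all $\gamma_j>0$.

**Lemma 3.** *For $t>0$ and $-1<q<1$,*

$$
K_0\big(t\sqrt{1-q}\big)=\sum_{j\ge0}c_j(t)\,q^j,\qquad\text{where } c_j(t)\ge t|K_0'(t)|\,\gamma_j>0\ \text{ for }j\ge1.\tag{3}
$$

*Proof.* Put $w=1-\sqrt{1-q}$. By (H1),

$$
K_0(t-tw)-K_0(t)=\int e^{-tx}\,\frac{e^{twx}-1}{x}\,d\mu(x)=\sum_{l\ge1}\Big(\frac{t^l}{l!}\int x^{l-1}e^{-tx}d\mu(x)\Big)w^l .
$$

All the coefficients are nonnegative, and the first is $t|K_0'(t)|>0$. Substitute $w=\sum\gamma_jq^j$ and collect powers of $q$. For $q\ge0$ all terms are nonnegative, so the rearrangements are justified. The resulting absolute convergence justifies them for $q<0$. ∎

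Being Taylor coefficients, the $c_j$ are continuous in $t$, with $c_0=K_0$ and $c_1(t)=-\frac12tK_0'(t)$.

### 2.2. The spectrum

**Lemma 4.** $\lambda_1>\lambda_2>\lambda_3>\dots>0$.

*Proof.* Take $t=2$ and $q=\cos^2\frac\eta2$ in (3). For $\eta\ne0$ in $\mathbb T$,

$$
k(\eta)=\sum_{j\ge0}c_j(2)\cos^{2j}\tfrac\eta2 .
$$

The series converges in $L^1$ by monotone convergence. Expanding $\cos^{2j}\frac\eta2=4^{-j}(e^{i\eta/2}+e^{-i\eta/2})^{2j}$, we get for $n\ge1$

$$
\lambda_n=\sum_{j\ge1}c_j(2)\,\beta_{j,n},\qquad
\beta_{j,n}=\int_{\mathbb T}\cos^{2j}\tfrac\eta2\,\cos n\eta\,d\eta=\frac{2\pi}{4^j}\binom{2j}{j+n}.\tag{4}
$$

Now $c_j(2)>0$ and $\beta_{j,n}\ge\beta_{j,n+1}\ge0$, while $\beta_{n,n}>0=\beta_{n,n+1}$. ∎

### 2.3. The boundary equation

Let $r\in C^1(\mathbb T)$ be small. Put $R=\sqrt{1+2r}$ and $z(\theta)=R(\theta)e^{i\theta}$, and let $\psi$ be the stream function of $D_r$. By (2), $K_0(|\cdot|)\in W^{1,1}_{\rm loc}(\mathbb R^2)$, so $\psi\in C^1$.

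In the rotating frame the velocity is $\nabla^\perp(\psi+\frac\Omega2|x|^2)$. The domain $D_r$ is a V-state exactly when this field is tangent to its boundary, that is, when

$$
F(\Omega,r):=\partial_\theta\big[\Omega r(\theta)+\psi(z(\theta))\big]=0 .
$$

The function $\psi$ inherits the symmetries of $D_r$. Hence $F(\Omega,0)=0$, and $F(\Omega,r)$ is odd and $2\pi/m$-periodic whenever $r$ is $m$-symmetric.

Apply the divergence theorem on $D_r$ minus a small disc centred at $z(\theta)$. The contribution of the small circle tends to zero by (2), and we obtain

$$
\nabla\psi(z)=i\int_{\mathbb T}K_0(|z_\eta-z|)\,z_\eta'\,d\eta .
$$

Take the scalar product with $z'=(R'+iR)e^{i\theta}$, and use $|z_\eta-z|^2=d^2RR_\eta+(R_\eta-R)^2$. This gives

$$
F(\Omega,r)=\Omega r'-N(R),\qquad N(R)=\int_{\mathbb T}K_0\big(d\sqrt{1-Q}\big)\,P\,d\eta,\tag{5}
$$

where

$$
\begin{aligned}
Q&=1-RR_\eta-\Big(\frac{R_\eta-R}{d}\Big)^2,\\
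P&=\operatorname{Im}\big(z_\eta'\,\overline{z'}\big)=(RR_\eta+R'R_\eta')\sin\eta+(R'R_\eta-RR_\eta')\cos\eta .
\end{aligned}
$$

Both $Q$ and $P$ are quadratic polynomials in $R$. We use these polynomials to define them for complex $R$.

### 2.4. Smoothness

Let $A$ be one of the following spaces of complex functions on $\mathbb T$:

- $C^\ell(\mathbb T)$ for an integer $\ell\ge0$, with norm $\|f\|=\sum_{l\le\ell}\|f^{(l)}\|_\infty/l!$;
- the space $W$ of functions with finite norm $\|f\|=\sum_{n\in\mathbb Z}e^{|n|}|\hat f(n)|$.

In each case $\|fg\|\le\|f\|\|g\|$ and $\|f\|_\infty\le\|f\|=\|f_\eta\|$, and $\eta\mapsto f_\eta$ is continuous in $A$. The space $A^1=\{h\in A:h'\in A\}$, with norm $\|h\|+\|h'\|$, is also a Banach algebra.

**Lemma 5.** *$N$ extends to a holomorphic map from the ball $B=\{R:\|R-1\|_{A^1}<\frac14\}$ to $A$.*

*Proof.* Let $R=1+h\in B$ and $0<|\eta|\le\pi$. From $h_\eta-h=\int_0^\eta h'_\sigma\,d\sigma$ we get $\|h_\eta-h\|\le|\eta|\,\|h'\|\le\frac\pi2 d\,\|h'\|$. Therefore

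$$
\|Q\|\le2\|h\|+\|h\|^2+\tfrac{\pi^2}4\|h'\|^2\le\tfrac12+\tfrac1{16}+\tfrac{\pi^2}{64}<\tfrac34,\qquad \|P\|\le C,
$$

with an absolute constant $C$. Insert (3) into (5):

$$
N(R)=\sum_{j\ge0}N_j(R),\qquad N_j(R)=\int_{\mathbb T}c_j(d)\,Q^jP\,d\eta .\tag{6}
$$

Since $c_j>0$ for $j\ge1$, formula (3) at $q=\frac34$ sums the majorant exactly:

$$
\sum_{j\ge0}|c_j(d)|\big(\tfrac34\big)^j=|K_0(d)|+K_0(d/2)-K_0(d).
$$

The right side is integrable in $\eta$ by (H2). This justifies (6) for real $R$. It also shows that each $N_j$ is a continuous polynomial map $A^1\to A$, and that $\sum_j\sup_B\|N_j\|<\infty$. Weierstrass's theorem finishes the proof. ∎

By the binomial series, $r\mapsto\sqrt{1+2r}=1+r+\cdots$ is analytic near $0$ in $A^1$. So $F$ is analytic from $\mathbb R\times A^1$ to $A$ for small $r$.

### 2.5. The linearization

For $R=1+h$ we have, to first order in $h$,

$$
Q=-(h+h_\eta),\qquad P=\sin\eta+(h+h_\eta)\sin\eta+(h'-h_\eta')\cos\eta .
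$$

Thus only $N_0$ and $N_1$ contribute to $N'(1)$. From $d^2=2(1-\cos\eta)$ we get $-c_1(d)\sin\eta=(1-\cos\eta)k'(\eta)$. Hence

$$
N'(1)h=\int_{\mathbb T}\Big\{(h'-h'_\eta)\,k\cos\eta+(h+h_\eta)\,\partial_\eta\big[(1-\cos\eta)k\big]\Big\}\,d\eta .
$$

By (2), $(1-\cos\eta)k$ is absolutely continuous on $\mathbb T$. Integrating the second term by parts gives $N'(1)h=\lambda_1h'-\int_{\mathbb T}k\,h'_\eta\,d\eta$. Therefore

$$
\partial_rF(\Omega,0)h=(\Omega-\lambda_1+T)h',\qquad Tf:=\int_{\mathbb T}k(\eta)f_\eta\,d\eta .\tag{7}
$$

### 2.6. Bifurcation

Let $X$ be the space of $m$-symmetric functions in $A^1$. Let $Y$ be the space of real, odd, $2\pi/m$-periodic functions in $A$. Then $F$ is real analytic from $\mathbb R\times X$ to $Y$ for small $r$, and $h\mapsto h'$ is an isomorphism $X\to Y$. At $\Omega_*=\lambda_1-\lambda_m$, formula (7) reads

$$
Lh=(T-\lambda_m)h'.
$$

*Kernel.* Since $k$ is real and even, $T$ preserves $Y$ and multiplies the coefficient of $\sin n\theta$ by $\lambda_n$. By Lemma 4, $\ker L=\mathbb R\cos m\theta$.

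*Range.* We have $\|T\|\le\|k\|_{L^1}$. Approximating $k$ in $L^1$ by trigonometric polynomials therefore approximates $T$ in norm by operators of finite rank, so $T$ is compact. Since $\lambda_m\ne0$, the operator $L$ is Fredholm of index zero. Its range thus has codimension one.

*Transversality.* The coefficient of $\sin m\theta$ vanishes for every element of $\operatorname{Ran}L$. Hence

$$
\partial_\Omega\partial_rF(\Omega_*,0)\cos m\theta=-m\sin m\theta\notin\operatorname{Ran}L .
$$

The Crandall–Rabinowitz theorem now gives the curve, for each choice of $A$. We take $Z=\{h\in X:\int_{\mathbb T} h\cos m\theta\,d\theta=0\}$, so that the parameter $s$ is the coefficient of $\cos m\theta$ in $r(s)$.

The choice $A=W$ gives (a), because $W$ embeds continuously in the bounded holomorphic functions on the strip $|\operatorname{Im}\theta|<1$. The choice $A=C^0$ gives a curve with property (b). By that property it contains the analytic curve for small $s$. Since $s$ has the same meaning on both, the two curves coincide for small $s$. This proves Theorem 1. ∎

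**Remark.** Condition (H2) is strictly weaker than (1). For $0\le\delta<1$, Tonelli's theorem shows that $\int_0^1|K_0|\,t^{-\delta}dt<\infty$ if and only if $\int(1+x)^{\delta-2}d\mu<\infty$. For $d\mu=x(\log x)^{-2}\mathbf 1_{\{x>2\}}dx$, this holds only when $\delta=0$.

## 3. Proof of Theorem 2

Again take $b=1$. The symmetries of $F$ are unchanged, and $K_1$ adds to $F$ the term $\partial_\theta G(R)$, where

$$
G(R)(\theta)=\int_{\mathbb T}H\big(\theta,\eta,R(\theta),R(\eta)\big)\,d\eta,\qquad
H(\theta,\eta,u,v)=\int_0^vK_1(ue^{i\theta},\rho e^{i\eta})\,\rho\,d\rho .
$$

The function $H$ is $C^p$ for $u,v$ near $1$. So for $l\le p-1$, the derivative $\partial_\theta^lG(R)$ is the $\eta$-integral of a $C^1$ function of $\theta,\eta,R(\eta),R(\theta),\dots,R^{(l)}(\theta)$. It follows that $R\mapsto\partial_\theta G(R)$ is a $C^1$ map from real $R$ near $1$ in $A^1$ to $A$, both for $A=C^{p-2}$ and for $A=C^0$.

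By rotation invariance,

$$
G'(1)h=Vh+\int_{\mathbb T}k_1(\eta)\,h_\eta\,d\eta,\qquad V=\int_{\mathbb D}\partial_{x_1}K_1(1,y)\,dy,\qquad k_1(\eta)=K_1(1,e^{i\eta}).
$$

Thus (7) holds with $\Omega+V$ in place of $\Omega$, and with $k+k_1$ in place of $k$ in the definition of $T$. The function $k_1$ is even and $C^2$. Two integrations by parts and the Riemann–Lebesgue lemma show that the new multipliers satisfy

$$
\Lambda_n:=\lambda_n+\int_{\mathbb T}k_1\cos n\eta\,d\eta=\lambda_n+o(n^{-2}).
$$

The argument of §2.6 applies at $\Omega_*=\lambda_1-V-\Lambda_m$, provided that

$$
\Lambda_m\neq0\qquad\text{and}\qquad\Lambda_n\ne\Lambda_m\ \text{ for all } n\ge2m.\tag{8}
$$

To check (8), put $a=2|K_0'(2)|>0$, so that $c_j(2)\ge a\gamma_j$ by (3). The definition of $\gamma_j$ gives

$$
\sum_{j\ge1}\gamma_j\beta_{j,n}=\int_{\mathbb T}\big(1-|\sin\tfrac\eta2|\big)\cos n\eta\,d\eta=\frac1{n^2-\frac14}.
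$$

For $n\ge2m$ we have $\beta_{j,m}\ge\beta_{j,n}$, so (4) yields

$$
\lambda_m-\lambda_n\ge a\sum_{j\ge1}\gamma_j(\beta_{j,m}-\beta_{j,n})=\frac a{m^2-\frac14}-\frac a{n^2-\frac14}\ge\frac{3a}{4m^2}.
$$

Consequently, once $m$ is large, $\Lambda_m-\Lambda_n\ge a/(2m^2)$ for all $n\ge2m$. Since $\Lambda_n\to0$ by the Riemann–Lebesgue lemma, we also get $\Lambda_m>0$. This proves (8).

The choice $A=C^{p-2}$ gives the curve in $\mathbb R\times C^{p-1}(\mathbb T)$, and $A=C^0$ gives (b) as before. Undoing the scaling gives the stated value of $\Omega(0)$. ∎
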